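\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Exact ergodicity breaking transition in the noisy Olami-Feder-Christensen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Olami-Feder-Christensen model with a random residual stress has an ergodicity breaking transition at a nonzero noise $\eta_*$, and we bound $\eta_*$ independently of the system size. At low noise neighboring sites eventually fail in strict alternation, and the number of ergodic stationary states is given exactly by a value of the Tutte polynomial. On an $L\times L$ lattice this number is at least $2^{(L-1)^2}$. Above $\eta_*$ the stationary state is unique and the mean stress fluctuation metric decays at least as fast as $1/t$. For nearest-neighbor stress transfer and dissipation $\alpha=0.01$ we find $0.0008<\eta_*<0.0599$. Hence a finite system remains ergodic below the transition observed in simulations at $\eta\approx0.071$. For long-range stress transfer, $\eta_*$ scales as the inverse of the number of neighbors.
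\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Supercooled liquids are a familiar example of how hard it is to tell permanent confinement in phase space from slow relaxation~\cite{TMK}. The same difficulty arises in driven-dissipative systems, whose stationary distributions are usually unknown. Because every simulation has a finite duration, the question has to be settled analytically.

In this paper we study it for the Olami-Feder-Christensen (OFC) model~\cite{OFC}, with noise as in Ref.~\cite{Matin}. The $N$ sites form a connected graph $G$ in which each site has $q\ge2$ neighbors. The main example is the periodic $L\times L$ square lattice, with $q=4$. We measure the stress $x_i$ from its mean residual value, in units for which the failure threshold is one. A plate update begins by adding the same load to every site until the largest stress equals one. A site with $x_i\ge1$ then fails and is reset to a residual stress $\xi$, drawn independently and uniformly from $[-\eta,\eta]$. We call $x_i-1$ the \emph{overshoot} and $x_i-\xi$ the \emph{drop}. Each neighbor receives $a$ times the drop, where
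\begin{equation}
a=(1-\alpha)/q .
\end{equation}
The update ends when all stresses are below one. We take $0<\alpha<1$ and $0<\eta<1$. The plate updates define a Markov chain on $X=[-1,1)^N$ with kernel $P$.

Unstable sites fail one at a time, in an order chosen by any fixed rule that uses only the history of the current update and, possibly, independent random numbers. On the square lattice with even $L$ this includes parallel updating from a single initiating site, because sites that fail together then lie on the same sublattice.

The periodic states of the noiseless model are well known~\cite{Socolar,Grassberger,Middleton}, and convergence to such states has been proved for related deterministic integrate-and-fire networks~\cite{Hopfield,Gerstner}. Matin, Pun, Gould, and Klein~\cite{Matin} simulated the noisy model for $L=500$ and $\alpha=0.01$. They found that the time-averaged stresses of different sites approach each other only for $\eta>\eta_c\approx0.071$, and concluded that the model is not ergodic at lower noise. This transition was studied further in Ref.~\cite{Pun}. To our knowledge, neither ergodicity nor its breakdown has been proved for this model at nonzero noise.

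Let $\NN(\eta)$ be the number of ergodic stationary distributions of $P$, and let $\kappa(G)=T_G(1,0)$, where $T_G$ is the Tutte polynomial. We will see that $\kappa(G)\ge2$, and that $\kappa(G)\ge2^{(L-1)^2}$ for the square lattice.

\begin{theorem}
(a) $\NN(\eta)$ is a nonincreasing function of $\eta$, and $1\le\NN\le\kappa(G)$.

(b) $\NN=\kappa(G)$ if
\begin{equation}
\eta<\eta_-\equiv\frac{\alpha(1-\alpha)}{2q(2-\alpha)-(1-\alpha)(4-\alpha)} .
\label{eq:lower}
\end{equation}
In this case, from any initial state and with probability one, there is a time after which every two neighbors fail alternately.

(c) For the square lattice with $L\ge6$, $\NN=1$ if
\begin{equation}
\eta>\eta_+\equiv\frac{a(1+a)}{2+13a-a^2} .
\label{eq:upper}
\end{equation}

(d) For any $G$, $\NN=1$ if $\eta>a/(2-a)$.
\end{theorem}

There is therefore a sharp threshold $\eta_*=\inf\{\eta:\NN(\eta)=1\}$, with broken ergodicity below it and a unique stationary state above it. For the square lattice $\eta_-\le\eta_*\le\eta_+<5/83\approx0.0602$. For $\alpha=0.01$,
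\begin{equation}
0.0008<\eta_*<0.0599\qquad\mbox{for every }L\ge6 .
\label{eq:numbers}
\end{equation}
Thus a nonergodic phase exists, but it ends below $\eta_c$. In particular, the model is ergodic at $\eta=0.06$, the value used in Ref.~\cite{Matin} to illustrate the nonergodic phase.

In Sec.~\ref{sec:break} we identify the quantities that are conserved at low noise. In Sec.~\ref{sec:return} we show that, at any noise, the system keeps returning close to a periodic state. We count the stationary states in Sec.~\ref{sec:count} and show in Sec.~\ref{sec:slip} how stronger noise destroys the conservation laws. The stress fluctuation metric is treated in Sec.~\ref{sec:metric} and long-range stress transfer in Sec.~\ref{sec:LR}.

\section{Breakdown of Ergodicity\label{sec:break}}

Let $\lambda$ be the accumulated load and $u_i$ the sum of the drops of site $i$. Then
\begin{equation}
x=x(0)+\lambda\one-Mu,\qquad (Mu)_i=u_i-a\sum_{j\sim i}u_j ,
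\label{eq:balance}
\end{equation}
where $j\sim i$ denotes neighbors. The matrix $M^{-1}$ has nonnegative entries and $M\one=\alpha\one$. Because $x_i\ge-1$, we have
\begin{equation}
u_i\le(\lambda+2)/\alpha .
\label{eq:u}
\end{equation}
Every drop is at least $1-\eta$, so avalanches terminate and $\lambda\to\infty$. Also, every site fails at least once while the load increases by two.

An ordering of the sites defines an acyclic orientation $\omega$ of $G$, with $i\to j$ if $i$ comes before its neighbor $j$. We will use the order of the most recent failures, so that $i\to j$ means that $i$ has waited longer than $j$. Let $m_i$ be the number of edges pointing into $i$. Site $i$ is a \emph{source} if $m_i=0$. When a source fails, all its edges are reversed; we call this operation a \emph{flip}~\cite{Pretzel,Barbosa}.

A \emph{sweep} of $\omega$ is an ordering of all sites that induces $\omega$. Flipping the sites in this order restores $\omega$, so any flip can be undone by further flips. The acyclic orientations therefore split into \emph{classes} connected by flips. A flip conserves the number of edges that point forward along any cycle~\cite{Pretzel}. On the square lattice each plaquette thus carries a conserved vortex charge, the number of its clockwise edges minus two.

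Macauley and Mortveit~\cite{MM} showed that the number of classes is $\kappa(G)=T_G(1,0)$. It equals one for a tree, is unchanged by attaching a site with one edge, and satisfies $\kappa(G)=\kappa(G-e)+\kappa(G/e)$ for an edge $e$ on a cycle. Hence $\kappa\ge2$ if $G$ has a cycle, adding an edge cannot decrease $\kappa$, and attaching a site with two edges at least doubles it. If we build the square lattice from its first row and column, we obtain $\kappa\ge2^{(L-1)^2}$.

We define
\begin{equation}
\ell_{\max}=\alpha+(2-\alpha)\eta,\qquad D=(\ell_{\max}+2\eta)/\alpha=1+(4-\alpha)\eta/\alpha .
\end{equation}
The condition $\eta<\eta_-$ is equivalent to
\begin{equation}
\eta+\ell_{\max}+(q-1)aD<1 .
\label{eq:lock}
\end{equation}
Let $K_\omega$ be the set of states in $X$ that can be written as
\begin{equation}
x_i=\xi_i+\ell_i+a\sum_{j:\,i\to j}d_j ,
\label{eq:K}
\end{equation}
with $|\xi_i|\le\eta$, $1-\eta\le d_j\le D$, $\ell_i\ge0$, and $\ell_i\ge\ell_j$ whenever $i\to j$. The quantity $\ell_i$ plays the role of the \emph{age} of site $i$, the load added since it last failed. For a class $C$ we write $K_C=\bigcup_{\omega\in C}K_\omega$.

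\begin{lemma}\label{lem:lock}
Let $\eta<\eta_-$. If the system starts in $K_\omega$, then for every realization of the noise each failure is a flip. The sets $K_C$ are nonempty, disjoint, and absorbing.
\end{lemma}

\begin{proof}
We show that the form~\eqref{eq:K} is preserved. Loading increases all the $\ell_i$ equally. During loading $x_i\le1$ for all $i$. The largest age is attained at a source, as we see by following arrows backward. For this source
\[
1\ge x_i\ge-\eta+\ell_i+(1-\alpha)(1-\eta).
\]
Hence all ages are at most $\ell_{\max}$. The bound persists during an avalanche, because no load is added.

By Eq.~\eqref{eq:lock}, a site that is not a source has $x_i<1$ and cannot fail. The drop of a source is at least $1-\eta$ and at most $2\eta+\ell_{\max}+(1-\alpha)D=D$. After it fails, Eq.~\eqref{eq:K} holds for the flipped orientation, with $\ell_i=0$ and with $\xi_i$ and $d_i$ equal to the new residual stress and drop. Thus $K_C$ is absorbing.

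From a state in $K_\omega$, site $i$ fails before its neighbor $j$ exactly when $i\to j$. Hence the state determines $\omega$, and the sets are disjoint. The choice $\xi_i=\ell_i=0$ and $d_i=1$ shows that they are nonempty.
\end{proof}

The bound on the ages is what makes $\eta_-$ independent of $N$. Related bounds on firing intervals are used for noiseless networks in Refs.~\cite{Hopfield,Gerstner}.

\section{Recurrence of Periodic States\label{sec:return}}

We now let $\eta$ be arbitrary and fix a number $d$ with $|d-1|<\eta$. Let $\PP_\omega$ be the set of vectors
\begin{equation}
x_i=1-d+\ell_i+ad(q-m_i),\qquad 0\le\ell_i\le\alpha d,\quad \ell_i\ge\ell_j\mbox{ if }i\to j .
\label{eq:periodic}
\end{equation}
These are periodic states of the model in which every residual stress equals $1-d$. Their union $\PP$ over all $\omega$ is compact. Distances are measured in the maximum norm.

\begin{lemma}\label{lem:return}
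For each $\theta>0$ there are $n$ and $p>0$ such that, from any state in $X$, the system comes within $\theta$ of $\PP$ in at most $n$ plate updates with probability at least $p$.
\end{lemma}

\begin{proof}
We may assume that $\theta<\alpha d/(2N+1)$. Take $\Lambda$ large, with $\epsilon=1/\Lambda$ smaller than $\theta/4$ and $\eta-|d-1|$. By Eq.~\eqref{eq:u}, the number of failures up to load $\Lambda$ is at most some $n=O(\Lambda)$. With probability $p=(\epsilon/\eta)^n$, the first $n$ residual stresses lie within $\epsilon$ of $1-d$. We assume that they do, so that every drop is at least $d-\epsilon$.

For $\lambda>2$ all sites have failed. The site whose last failure is the oldest has since received stress from all its neighbors, so its age satisfies $1-d-\epsilon+\ell+(1-\alpha)(d-\epsilon)\le1$. Hence all ages are at most $\alpha d+2\epsilon$.

Consider the failures $e$ of one site at loads in $(2,\Lambda]$. Let $d_e$ be the drop and $\tau_e$ the age at failure. We have $\sum\tau_e\ge\Lambda-2-\alpha d-2\epsilon$, and $\alpha\sum d_e\le\Lambda+2$ by Eq.~\eqref{eq:u}. Therefore
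\begin{equation}
\sum_e\big[\alpha(d_e-d+\epsilon)+(\alpha d+2\epsilon-\tau_e)\big]\le4+\alpha d+2\epsilon+3\epsilon n .
\end{equation}
Both terms in the brackets are nonnegative, and the right side is bounded independently of $\Lambda$ and of the initial state. We sum over the sites. If $\Lambda$ is large enough, there must be a load window of length $3\alpha d$ in which every failure has $|d_e-d|\le\theta/2$ and $\tau_e\ge\alpha d-\theta/2$.

Each site fails at most twice in the last third of this window. That third therefore contains an interval longer than $\theta$ with no failure. Consider the state just after the last plate update before this interval. By the age bound at the end of the interval, all the most recent failures lie in the window, and in this state
\[
\ell_i<\alpha d+2\epsilon-\theta<\alpha d-\theta/2 .
\]
Hence no site has failed twice since the last failure of another site. The state has the form~\eqref{eq:K}, with $\omega$ given by the order of the most recent failures, $|\xi_i-1+d|\le\epsilon$, and $|d_j-d|\le\theta/2$. It is within $\theta$ of $\PP_\omega$.
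\end{proof}

\section{Counting the Stationary States\label{sec:count}}

We next treat the residual stresses as controls that steer the system along a chosen path. This method is standard for Markov chains~\cite{MT}, and uniqueness of the stationary state of Zhang's sandpile was proved in a similar spirit~\cite{Fey}. Here we need controls that work for every update rule.

A \emph{schedule} is an infinite sequence of sites in which every site occurs infinitely often, together with a drop $d_e>0$ for each entry or \emph{event} $e$. We write $g\preceq e$ if $g=e$, or if a subsequence leads from $g$ to $e$ with successive events at equal or neighboring sites. The previous event at the site of $e$ is denoted by $e^-$. The \emph{parents} of $e$ are the events at neighboring sites between $e^-$ and $e$, or before $e$ if there is no $e^-$.

For an initial vector $x$ and an event $e$ at site $i$ we define
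\begin{align}
S_e&=1-x_i+\sum_{g\ {\rm at}\ i}d_g-a\sum_{g\ {\rm at}\ j\sim i}d_g ,\label{eq:S}\\
T_e&=\max\Big(0,\max_{g\preceq e}S_g\Big),\qquad o_e=T_e-S_e ,
\end{align}
where the sums are over the events listed before $e$. The quantity $S_e$ is the load at which $i$ would reach threshold after these events. A schedule is \emph{admissible} if, for every $e$,
\begin{align}
|1+o_e-d_e|&<\eta ,\label{eq:A1}\\
T_f-S_e&<ad_f\quad\mbox{for every parent $f$ of $e$}.\label{eq:A2}
\end{align}
Because $T_f\le T_e$, Eq.~\eqref{eq:A2} holds whenever $o_e<ad_f$.

\begin{lemma}\label{lem:schedule}
Let a schedule be admissible for $x\in X$, and let the successive residual stresses at each site be $\xi_e=1+o_e-d_e$. Then the failures are exactly the events of the schedule, and $e$ occurs at load $T_e$ with drop $d_e$.
\end{lemma}

\begin{proof}
Assume inductively that the events so far have occurred as stated and in an order compatible with $\preceq$, and that $\lambda\le T_g$ for all pending events $g$. If $e$ is the next event at site $i$, the present stress on $i$ is
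\begin{equation}
1+\lambda-S_e-a\sum_{\text{pending parents }f}d_f .
\label{eq:stress}
\end{equation}
If a parent $f$ is pending, this stress is less than one by Eq.~\eqref{eq:A2}. If none is pending, all predecessors of $e$ have occurred, and $i$ is unstable exactly when $\lambda\ge S_e$, that is, when $\lambda=T_e$. Its overshoot is then $o_e$ and its drop is $d_e$. Finally, the smallest pending value of $T$ is attained at an event with no pending predecessor. The load cannot pass this value before that event occurs.
\end{proof}

From now on we choose $0<\eta'<\eta$ and write
\begin{equation}
d=1+\eta',\quad c=2\eta',\quad\gamma=\eta-\eta',\quad\delta_e=d_e-d,\quad r_e=o_e-\delta_e .
\end{equation}
Then $\xi_e=r_e-\eta'$, and Eq.~\eqref{eq:A1} becomes $-\gamma<r_e<c+\gamma$. If a sweep is repeated with $\delta=0$, the event at site $k$ in the $n$th repetition has
\begin{equation}
S_e=n\alpha d+v_k
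\label{eq:v}
\end{equation}
for some vector $v$. By Eq.~\eqref{eq:S}, a nonzero $\delta_e$ raises all later values of $S$ at the same site by $\delta_e$ and lowers those at neighboring sites by $a\delta_e$.

Let $\bar o=\min(ad,c+\gamma)$. We say that an admissible schedule \emph{settles in the class} $C$ if, from some point on, it repeats a sweep of an orientation in $C$ with $\delta=0$ and $\sup o_e<\bar o$. Every $x\in\PP_\omega$ has a schedule that settles in the class of $\omega$. Indeed, repeated sweeps of $\omega$ with $\delta=0$ give $v_k=\alpha d-\ell_k$ for $n=0,1,\dots$. Then $S$ is nonnegative and nondecreasing along $\preceq$, and all overshoots vanish.

\begin{lemma}\label{lem:steer}
Suppose that a schedule for $x$ settles in $C$. Choose a sweep of any $\omega\in C$ and a vector $v$ for which the values~\eqref{eq:v} satisfy $\sup_{g\preceq e}(S_g-S_e)<\bar o$. Then some admissible schedule for $x$ eventually repeats this sweep with $\delta=0$ and with these values of $S$.
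\end{lemma}

\begin{proof}
We first replace the periodic tail by a sequence of flips that leads to $\omega$, followed by repetitions of the chosen sweep, all with $\delta=0$. Each pair of neighbors still alternates in the same order, so $\preceq$, $S$, and $T$ are unchanged. The tail now has the form~\eqref{eq:v} with some vector $v^0$. There is a $b<\bar o$ that bounds its overshoots, and bounds $S_g-S_e$ for $g\preceq e$ for both $v^0$ and $v$.

Starting well inside the tail, we use $\delta=M^{-1}(v-v^0)/n_0$ for $n_0$ sweeps and $\delta=0$ afterward. During these sweeps, the vector in Eq.~\eqref{eq:v} moves linearly from $v^0$ to $v$, up to errors $O(1/n_0)$, and afterward it equals $v$.

Let $e$ be an event after the start of this change and let $g\preceq e$. Because $S$ grows by $\alpha d+O(1/n_0)$ per sweep, $S_g<S_e$ if $g$ is more than a fixed number of sweeps before $e$. Otherwise $S_g-S_e\le b+O(1/n_0)$, because the constraints on $v$ are convex. Thus $o_e\le b+O(1/n_0)$ and $\delta_e=O(1/n_0)$, and the schedule is admissible for large $n_0$.
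\end{proof}

We now introduce the kernel $Q=\sum_{t\ge0}2^{-t-1}P^t=(2-P)^{-1}$. It has the same absorbing sets and stationary distributions as $P$.

\begin{lemma}\label{lem:minor}
There are probability measures $\nu_C$ and a constant $p>0$ such that, for every $x\in X$,
\begin{equation}
Q(x,\cdot)\ge p\,\nu_C\quad\mbox{for at least one class }C.
\label{eq:minor}
\end{equation}
If every point of $\PP$ has a schedule that settles in one fixed class $C_0$, we can take $C=C_0$ for all $x$.
\end{lemma}

\begin{proof}
For each class $C$ choose a sweep, number the sites in its order, and let $v_k=k\alpha d/N$. By Lemma~\ref{lem:steer}, a schedule that settles in $C$ can be made to end with this sweep and this $v$. Each late event is then a separate plate update with zero overshoot. By Eq.~\eqref{eq:stress}, the state after a late sweep is $x^C$, with $x^C_k=1-k\alpha d/N-adm_k$.

Start from a state $x$ near $x^C$, and let the next $N$ drops $w_k=1-\xi_k$ be near $d$. The sites again fail singly and in order, and the final state is
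\[
x+\Big(1-x_N-a\sum_{j\sim N}w_j\Big)\one-Mw .
\]
This affine function of $w$ is invertible. A null vector of its linear part has $Mw\propto\one$, so $w=w_0\one$, and then $\alpha w_0+(1-\alpha)w_0=0$. The function sends $w=d\one$ to $x^C$ if $x=x^C$, and $w$ has a constant positive density near $d\one$. Hence there is a neighborhood $U_C$ of $x^C$ on which $P^N(x,\cdot)$ dominates a fixed multiple of the uniform distribution $\nu_C$ on a small ball about $x^C$.

Now take $z\in\PP$ and an admissible schedule that leads from $z$ to some $x^C$. Up to the arrival at $x^C$, the proof of Lemma~\ref{lem:schedule} involves only a finite initial part of the schedule, say $n$ events. For these events Eqs.~\eqref{eq:A1} and \eqref{eq:A2} are strict inequalities between continuous functions of $z$ and the drops. There is therefore a $\rho>0$ such that they remain valid, and the system arrives in $U_C$, if the initial state and each drop are changed by at most $\rho$. Given the past, each drop is uniform on an interval of length $2\eta$, which contains $[d_e-\rho,d_e+\rho]$ by Eq.~\eqref{eq:A1}. So every state of $X$ within $\rho$ of $z$ reaches $U_C$ in at most $n$ updates with probability at least $(\rho/\eta)^n$.

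By compactness, finitely many of these neighborhoods cover all points within some distance $\theta$ of $\PP$. Lemma~\ref{lem:return} and the Markov property now give Eq.~\eqref{eq:minor}. If the same class can be used for every $z$, it can be used for every $x$.
\end{proof}

We use the following form of Doeblin's theorem (Ref.~\cite{Doob}, Chap.~V, Sec.~5). Suppose that there are a finite measure $\phi$ and an $\epsilon>0$ such that $Q(x,A)\le1-\epsilon$ for all $x$ whenever $\phi(A)\le\epsilon$. Then $Q$ has a finite, nonzero number of ergodic stationary distributions, and they are carried by disjoint absorbing sets. If there is only one and $Q$ is aperiodic, then $Q^n(x,\cdot)$ converges to it in total variation, exponentially fast and uniformly in $x$.

\begin{proof}[Proof of parts (a) and (b)]
Equation~\eqref{eq:minor} gives Doeblin's condition with $\phi=\sum_C\nu_C$ and $\epsilon=p/2$. The condition also holds on any absorbing set, so $\NN$ is the largest number of disjoint nonempty absorbing sets. By Eq.~\eqref{eq:minor}, each such set has full measure under some $\nu_C$. Hence $1\le\NN\le\kappa(G)$, and $\NN=1$ if one class serves for all $x$.

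A plate update uses a bounded number of residual stresses. The kernel at a given noise is therefore absolutely continuous with respect to the kernel at any larger noise. Absorbing sets remain absorbing when $\eta$ is decreased, which proves (a).

For $\eta<\eta_-$, Lemma~\ref{lem:lock} provides $\kappa(G)$ disjoint absorbing sets, so $\NN=\kappa(G)$. If $d=1$, every state of $X$ within $\eta$ of $\PP_\omega$ belongs to $K_\omega$. Repeated use of Lemma~\ref{lem:return} shows that the system enters some $K_C$ with probability one. This proves (b).
\end{proof}

\section{Phase Slips\label{sec:slip}}

The class can change only if a site fails twice while one of its neighbors does not fail. We call such an event a \emph{phase slip}. To restore ergodicity we need to produce a slip on a prescribed edge and on no other edge.

In this section $G$ is the square lattice with $L\ge6$, so that $a<1/4$. We let $\eta>\eta_+$, choose $\eta'=\eta_+$, and define $\beta=c/(1+a)$. The value~\eqref{eq:upper} is the one for which
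\begin{equation}
ad=c+6a\beta .
\label{eq:threshold}
\end{equation}

\begin{lemma}\label{lem:slip}
Let $j$ be the only source of $\omega$, and let $(j,i,\dots)$ be a sweep of $\omega$ with $i\sim j$. Let $\omega'$ be the orientation with the sweep $(i,j,\dots)$. If a schedule for $x$ settles in the class of $\omega$, then another schedule for $x$ settles in the class of $\omega'$.
\end{lemma}

The idea is to give $i$ a high residual stress and $j$ a low one, while the other neighbors of $i$ have large drops and the other neighbors of $j$ have small ones. Three transfers then bring $i$ closer to failure than four transfers bring $j$.

\begin{proof}
Let $I$ be the three neighbors of $i$ other than $j$, and $J$ the three neighbors of $j$ other than $i$. Their indicator functions are $\chi_I$ and $\chi_J$. For $k\ne i,j$ let $n_I(k)$ and $n_J(k)$ be the numbers of neighbors of $k$ in these sets. For $L\ge6$ the sets are disjoint and neither contains two adjacent sites. Moreover, $n_I+n_J\le1$ on $I\cup J$, and $n_I+n_J\le2$ for all $k\ne i,j$. Fix $0<\epsilon<\min(\gamma,2a\beta)$.

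\emph{Step 1: preparation.} Define
\begin{equation}
y_j=0,\qquad y_i=c+\epsilon,\qquad y_k=\beta\chi_I(k)+a\beta n_J(k)\quad(k\ne i,j).
\end{equation}
Because $0\le y\le c+\epsilon<\bar o$, Lemma~\ref{lem:steer} applies with $v=-y$. Since $j$ is the only source, all events in a late sweep follow the event at $j$ in the order $\preceq$. They occur at the same load, with overshoots $y_k$.

\emph{Step 2: one modified sweep.} In one such sweep, at load $\lambda_1$, we use $\delta=\beta(\chi_I-\chi_J)$. For $k\ne i,j$ let $n(k)$ count the neighbors in $I$ that precede $k$ and the neighbors in $J$ that follow $k$. Then $\lambda_1-S_k=\beta\chi_I(k)+a\beta n(k)\ge0$. Hence all events still occur at $\lambda_1$, and
\begin{equation}
o_k=\beta\chi_I(k)+a\beta n(k),\qquad r_k=\beta\chi_J(k)+a\beta n(k).
\end{equation}
Both quantities lie in $[0,c]$. Also, $o_j=r_j=0$ and $o_i=r_i=c+\epsilon$. Thus Eq.~\eqref{eq:A1} holds. Equation~\eqref{eq:A2} holds because all drops are at least $d-\beta$, and $c+\epsilon<c+5a\beta=a(d-\beta)$.

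If the same sweep were now repeated with $\delta=0$, it would have $S_k=\lambda_1+\alpha d-y'_k$, with $y'=y-M\delta$. Explicitly,
\begin{equation}
y'_j=-3a\beta,\qquad y'_i=c+\epsilon+3a\beta,\qquad y'_k=\beta\chi_J(k)+a\beta n_I(k).
\end{equation}

\emph{Step 3: the slip.} Instead we use the sweep $(i,j,\dots)$ from now on, and choose the drops recursively by
\begin{equation}
\delta_e=\max(o_e-c,0).
\label{eq:feedback}
\end{equation}
Then $0\le r_e\le c$, so Eq.~\eqref{eq:A1} holds. The exchange of $i$ and $j$ removes one transfer from $i$ and raises $S_i$ by $ad$. From Eq.~\eqref{eq:threshold},
\[
S_i=\lambda_2\equiv\lambda_1+\alpha d+3a\beta-\epsilon>\lambda_1+a\beta .
\]
Thus $o_i=\delta_i=0$. Site $j$ gains one transfer, so $S_j=\lambda_2-(ad-\epsilon)$. All other events in this sweep have $S_k\le\lambda_1+\alpha d<\lambda_2$. Since $i$ is the only source of $\omega'$, the whole sweep occurs at $\lambda_2$. We obtain $o_j=ad-\epsilon$, $\delta_j<6a\beta$, and
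\begin{equation}
o_k<y'_k+3a\beta+a\sum_{l\sim k,\ l\text{ earlier}}\delta_l\qquad(k\ne i,j).
\end{equation}

We claim that $\delta_k<6a\beta$ on $J$ and $\delta_k<2a\beta$ outside $J\cup\{j\}$. We use induction along the sweep. A site in $J$ is adjacent to $j$ and to three sites outside $J\cup\{j\}$, so
\[
o_k<\beta\,[1+a+3a+a(6a+6a)]=c+(3a+12a^2)\beta<c+6a\beta .
\]
Any other site $k\ne i,j$ is not adjacent to $j$, so
\[
o_k<\beta\,[an_I+3a+a(8a+4an_J)]\le\beta(5a+8a^2)<\beta(1+3a)=c+2a\beta .
\]
Both lines use $a<1/4$, and together they prove the claim.

Every overshoot in this sweep is therefore less than $ad$. This gives Eq.~\eqref{eq:A2} for parents in the same sweep, whose drops are at least $d$. A parent from Step~2 has $T_f=\lambda_1$, so $T_f-S_e<ad-a\beta\le ad_f$.

\emph{Step 4: relaxation.} In later sweeps each event has one parent at each neighbor, and Eq.~\eqref{eq:S} gives
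\begin{equation}
S_e=T_{e^-}+\alpha d-r_{e^-}-a\sum_f\delta_f .
\label{eq:rec}
\end{equation}
As long as $\delta\ge0$ and $r\ge0$, we have $T_e\le T_{e^-}+\alpha d$ by induction. To see this, note that $T_e$ is the largest of $S_e$ and the $T_f$. The bound on $S_e$ follows from Eq.~\eqref{eq:rec}. A parent in the sweep of Step~3 has $T_f=\lambda_2=T_{e^-}$. A later parent has $f^-\preceq e^-$, so $T_f\le T_{f^-}+\alpha d\le T_{e^-}+\alpha d$. It follows that
\begin{equation}
o_e\le r_{e^-}+a\sum_f\delta_f .
\label{eq:contract}
\end{equation}

With the choice~\eqref{eq:feedback}, we find $\delta_e\le(1-\alpha)\max_f\delta_f$. Hence $\delta_e<6a\beta$ and $o_e<ad$ at all later events, and the schedule remains admissible. The largest $\delta$ in a sweep is at most $1-\alpha$ times that in the previous sweep. When it has reached a value $\delta_0<\bar o-c$, we set $\delta=0$ forever. By Eq.~\eqref{eq:contract}, all subsequent overshoots are at most $c+\delta_0<\bar o$. The schedule settles in the class of $\omega'$.
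\end{proof}

\begin{proof}[Proof of part (c)]
Any two orderings of the sites are connected by exchanges of consecutive sites. The exchange of two sites that are not neighbors leaves the orientation unchanged. Suppose that $j$ immediately precedes its neighbor $i$. Moving the first site of an ordering to the end is a flip, so we may assume that the ordering starts with $j,i$.

We now flip sources other than $j$ for as long as possible. This process ends, because neighbors flip alternately, $j$ never flips, and $G$ is connected. Site $i$ waits for $j$, and the other neighbors of $i$ wait for $i$, so none of them flips. The result is an orientation $\omega$ as in Lemma~\ref{lem:slip}. The same flips can be made with the edge $j\to i$ reversed, so $\omega'$ lies in the class of the exchanged ordering.

By repeated use of Lemma~\ref{lem:slip}, every point of $\PP$ has a schedule that settles in any prescribed class. Lemma~\ref{lem:minor} then gives $\NN=1$.
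\end{proof}

\section{Stress Fluctuation Metric\label{sec:metric}}

The diagnostic used in Ref.~\cite{Matin} is the fluctuation metric~\cite{TMK}. Let $\overline x_i(t)$ be the stress on site $i$ averaged over the first $t$ plate updates. The metric is the spatial variance
\begin{equation}
\Omega(t)=\frac1N\sum_i\Big[\overline x_i(t)-\frac1N\sum_k\overline x_k(t)\Big]^2 .
\end{equation}
In this section $G$ is the square lattice.

\begin{proposition}
Let $\eta>\eta_*$ and let the update rule be translation invariant. There is a constant $A$, which may depend on $L$, $\alpha$, $\eta$, and the rule, such that $\mathbb E\,\Omega(t)\le A/t$ for every initial state. Also, $\Omega(t)\to0$ with probability one.
\end{proposition}

\begin{proof}
The stationary distribution is unique and hence translation invariant, so all sites have the same mean stress $\mu$. Let $F(x)=x_i-\mu$. The kernel $Q$ is aperiodic because $Q(x,\{x\})\ge1/2$. By Doeblin's theorem, $h=\sum_{n\ge1}Q^nF$ is bounded, and the identity $1-Q=(1-P)Q$ gives $h-Ph=F$. The sum of $F$ over $t$ updates is therefore a martingale with bounded increments plus a bounded term. Thus $\mathbb E[\overline x_i(t)-\mu]^2=O(1/t)$, and $\overline x_i(t)\to\mu$ with probability one.
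\end{proof}

The existence of many stationary states does not by itself keep $\Omega$ away from zero. To obtain a lower bound we order the sites of a $B\times B$ block, with $B$ a multiple of four, as follows. Number its columns from $0$ to $B-1$ and divide it into horizontal strips of two rows. Traverse the columns $1,\dots,B-1$ of the lowest strip from left to right, going up in odd columns and down in even ones. Do the same from right to left in the next strip, and continue alternately to the top. Finally, go down column $0$. The last site is adjacent to the first, so the path closes into a cycle through the whole block.

\begin{proposition}
Let $\eta<\eta_-$ and $4+18/a\le B\le L$. Suppose that $\omega$ agrees with this ordering on disjoint blocks that cover a fraction $\varrho$ of the lattice. Then for every initial state in $K_\omega$, every realization of the noise, and every $t$,
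\begin{equation}
\Omega(t)\ge\varrho a^2/40 .
\end{equation}
\end{proposition}

\begin{proof}
Exactly one edge of each cycle points backward, and flips preserve this property. The other edges form a directed path through the block. Hence the orientation of the block is always that of a cyclic shift of the original ordering.

In each strip except the first and last, and in each column $2,4,\dots,B-2$, pair the upper site $k$ with the lower site $l$. There are $(B-2)(B-4)/4\ge B^2/5$ pairs. In the original ordering $k\to l$, site $k$ has three outgoing edges, and $l$ has one. The neighbors of a pair lie in three consecutive strips. A cyclic shift therefore changes these edges for the pairs in at most three strips, a fraction $6/(B-4)$ of the total. For all other pairs Eq.~\eqref{eq:K} gives
\[
x_k-x_l\ge3a(1-\eta)-aD-2\eta>a .
\]
The last step uses $3\eta\le D-1$ and Eq.~\eqref{eq:lock} in the form $(3-\alpha)\eta+3a(D-1)<a$.

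For the affected pairs $x_k-x_l>-1-\eta>a-3/2$. The mean of $x_k-x_l$ over the pairs of a block is thus at least $a-9/(B-4)\ge a/2$ at all times, and the same holds for $\overline x_k-\overline x_l$. Each pair contributes at least $(\overline x_k-\overline x_l)^2/2$ to $N\Omega$. By convexity each block contributes at least $B^2a^2/40$.
\end{proof}

For $B=L=500$ and $\alpha=0.01$ we obtain $\Omega(t)>0.0015$ for all $t$. A permanent plateau is also typical of periodic initial states with random phases. Let the ages in Eq.~\eqref{eq:periodic} be independent and uniform, with $d=1$, and let them determine $\omega$. Disjoint blocks of a fixed size then have independent, uniformly distributed orderings. By the law of large numbers, $\varrho$ exceeds a small positive constant with a probability that tends to one as $L\to\infty$.

\section{Long-Range Stress Transfer\label{sec:LR}}

Lemma~\ref{lem:slip} used the geometry of the square lattice. At somewhat larger noise a slip can be produced on any graph by changing a single drop.

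\begin{proof}[Proof of part (d)]
Choose $\eta'=a/(2-a)$, so that $c=ad=\bar o$. It suffices to establish the conclusion of Lemma~\ref{lem:slip}, because the rest of the proof of (c) holds for any $G$.

For small $\epsilon>0$ let $y_i=ad-\epsilon$, let $y_k=a\epsilon$ on the neighbors of $i$ other than $j$, and let $y_k=0$ elsewhere. We prepare these overshoots as in Step~1. In one sweep, at load $\lambda_1$, we use $\delta_i=-\epsilon$ and no other change. Then $o_i=ad-\epsilon$, $r_i=c$, and all other overshoots vanish, so this sweep is admissible.

We continue with the sweep $(i,j,\dots)$ and $\delta=0$. In the first such sweep $S_k=\lambda_1+\alpha d$ for all $k\ne j$, and $S_j=\lambda_1+\alpha d-a(d-\epsilon)$. Hence $o_j=a(d-\epsilon)<\bar o$ and all other overshoots vanish, in this sweep and in all later ones. The only remaining case of Eq.~\eqref{eq:A2} is the parent of $j$ with drop $d-\epsilon$. For this parent $T_f-S_j=a(d-\epsilon)-\alpha d<ad_f$. The schedule settles in the class of $\omega'$.
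\end{proof}

Parts (b) and (d) give, for every $G$,
\begin{equation}
\frac{\alpha(1-\alpha)}{2(2-\alpha)\,q}<\eta_*\le\frac{1-\alpha}{2q-1+\alpha}.
\label{eq:LR}
\end{equation}
If the stress is shared equally among all sites within a distance $R<L/2$, then $q\approx\pi R^2$. At fixed $\alpha$, the threshold lies between two constant multiples of $R^{-2}$. A decrease with $R$ was also observed for the effective threshold $\eta_c$~\cite{Matin}. For strong dissipation the two bounds in Eq.~\eqref{eq:LR} agree to leading order, and
\begin{equation}
\eta_*=\frac{1-\alpha}{2q}\,[1+O(1-\alpha)]\qquad(\alpha\to1).
\end{equation}

\section{Discussion\label{sec:disc}}

We have shown that the noisy OFC model has a true ergodicity breaking transition. It occurs in finite systems, which is possible because the noise is bounded. For $\eta<\eta_-$ the conserved quantity is the class of the order of failure. There is no further conserved quantity that separates stationary states, because each class carries exactly one. As the noise is raised, the number of stationary states decreases monotonically from $\kappa(G)$ to one.

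Our results also change the interpretation of the simulations. By Eq.~\eqref{eq:numbers}, the plateau of the metric found in Ref.~\cite{Matin} at $\eta=0.06$ is a transient, and $\Omega(t)$ must eventually decay to zero. This conclusion is compatible with the loss of \emph{effective} ergodicity reported there. Our construction uses very unlikely sequences of residual stresses and gives no useful estimate of the relaxation time. It does not exclude a sharp transition near $0.071$ if the limit $L\to\infty$ is taken before $t\to\infty$, and it says nothing about the cluster exponents.

We have not determined the exact value of $\eta_*$. Our bounds differ by a factor of about $1.6$ at $\alpha=0.5$, but by a factor of about $70$ at $\alpha=0.01$. Nor have we determined which classes are selected by the initial condition used in Ref.~\cite{Matin}. We conjecture that $\eta_c$ marks the noise at which phase slips begin to proliferate. This conjecture could be tested by recording the order in which neighbors fail and following the vortex charges of the plaquettes.

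\end{document}
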